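\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ord}{ord}

\title[Saari's conjecture for the logarithmic $N$-body problem]{Saari's conjecture for the logarithmic $N$-body problem with generic masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saari's conjecture asserts that a motion of $N$ gravitating bodies with constant moment of inertia is a relative equilibrium. We prove it for the logarithmic potential, the gravitational potential of a two-dimensional world, for every $N$ and all positive masses outside an algebraic hypersurface. The motion may be planar or spatial. For the same masses we prove Saari's homographic conjecture, and we show that constant potential energy also forces a relative equilibrium. An explicit sufficient condition is that the products $m_im_j$ be linearly independent over the rationals. In the plane, up to a third of the masses may be prescribed arbitrarily. The proof minimizes a non-algebraic first integral over the real Zariski closure of the orbit. The minimizer is a rigid rotation, and equality in Sundman's inequality passes from it to the original orbit.
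\end{abstract}

\maketitle

\section{Introduction}

Relative equilibria, in which all bodies turn uniformly about their center of mass, are the simplest solutions of the $N$-body problem. Their moment of inertia is constant. Saari \cite{Saa70} conjectured in 1970 that no other solution has this property. He later proposed a stronger statement, the homographic conjecture: if the scale-invariant normalization of the potential is constant along a motion, then the shape of the configuration does not change; see \cite{DFPS08,FFOT15}. Both questions are also studied for force laws other than the inverse square \cite{DFPS08,DPS05,Rob06}, and the answer depends on the law. Roberts \cite{Rob06} showed that the original conjecture is false for the potential $r^{-2}$, and that it fails for power laws when a negative mass is allowed.

Most positive results concern few bodies. For the potential $r^{-1}$, McCord \cite{McC04} treated three equal masses in the plane, and Moeckel \cite{Moe05,Moe08} treated three arbitrary masses in any dimension. The homographic conjecture for three bodies in the plane was proved in \cite{FFOT15}, after partial results in \cite{DFPS08}. Recently Mitra and Cao \cite{MC26} treated four equal masses in the plane. Results for arbitrary $N$ restrict the motion or change the problem. Diacu, P\'erez-Chavela and Santoprete \cite{DPS05} consider collinear motions, and Zhou \cite{Zho26} considers a massless particle in the planar circular restricted problem. Schmah and Stoica \cite{SS07} prove versions for generic vector fields and potentials, which do not decide any given force law. General proofs were announced in the preprints \cite{Tib22a,Tib22b}. We do not use them and, like the later papers \cite{MC26,Zho26}, we do not take the conjectures as settled.

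The difficulty in passing to many bodies is the size of the calculations. Differentiating the constraint repeatedly gives an overdetermined algebraic system, and the few-body proofs analyze this system, or its complex singularities, case by case. The number of cases grows quickly with $N$.

In this paper we prove both conjectures for the logarithmic potential, for every $N$ and generic masses, without analyzing that system. This potential is the fundamental solution of the Laplace equation in the plane. It governs two-dimensional gravity and the attraction of parallel line masses. To our knowledge, apart from the announcements just mentioned, Saari's conjecture for unrestricted planar motions of arbitrarily many bodies was not known for any fixed gravitational law, even for generic masses.

\subsection{Motivation and main idea}

Let $d\in\{2,3\}$ and $N\geq2$, and regard $\R^2$ as a coordinate plane of $\R^3$. We consider
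\begin{equation}\label{eq:system}
    m_i\ddot x_i=-\sum_{j\neq i}c_{ij}\,\frac{x_i-x_j}{r_{ij}^2},
    \qquad x_i\in\R^d,\quad r_{ij}:=|x_i-x_j|,\quad i=1,\ldots,N,
\end{equation}
with symmetric couplings $c_{ij}$. The gravitational case is $c_{ij}=m_im_j$. The center of mass is fixed at the origin. Thus the configuration $x$ and the velocity $v=\dot x$ belong to
\[
    E_d:=\Bigl\{x\in(\R^d)^N:\sum_i m_ix_i=0\Bigr\},
\]
which we equip with the inner product $\langle x,y\rangle:=\sum_i m_i\,x_i\cdot y_i$ and its norm $\|\cdot\|$. The phase space $\cP_d$ consists of the pairs $(x,v)\in E_d\times E_d$ with all $r_{ij}>0$. A solution always means a solution in $\cP_d$ on an open time interval, however short. Put
\[
    I:=\|x\|^2,\qquad U:=\sum_{i<j}c_{ij}\log r_{ij},\qquad \Lambda:=\sum_{i<j}c_{ij}.
\]
The energy and the angular momentum,
\[
    H:=\tfrac12\|v\|^2+U,\qquad J:=\sum_i m_i\,x_i\times v_i,
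\]
are conserved.

When the moment of inertia $I$ is differentiated twice, the terms $(i,j)$ and $(j,i)$ combine and the singular denominators cancel:
\[
    \sum_i\sum_{j\neq i}c_{ij}\,\frac{x_i\cdot(x_i-x_j)}{r_{ij}^2}=\Lambda.
\]
The classical Lagrange--Jacobi identity therefore reads
\begin{equation}\label{eq:LJ}
    \tfrac12\ddot I=\frac{d}{dt}\langle x,v\rangle=\|v\|^2-\Lambda.
\end{equation}
Define the configurational measure $\mu$, which is invariant under similarities, and the Gram determinant $\Gamma$ by
\[
    \mu:=U-\frac\Lambda2\log I=\sum_{i<j}c_{ij}\log\frac{r_{ij}}{\sqrt I},
    \qquad
    \Gamma:=I\|v\|^2-\langle x,v\rangle^2.
\]
Using \eqref{eq:LJ} and conservation of energy, we obtain
\begin{equation}\label{eq:Gamma-dot}
    \dot\Gamma=\dot I\|v\|^2-2I\dot U-\dot I\bigl(\|v\|^2-\Lambda\bigr)=-2I\dot\mu.
\end{equation}
This is the logarithmic form of a standard identity; compare \cite{AC98,DFPS08}. It shows that the transcendental condition that $\mu$ be constant is equivalent to the polynomial condition that $\Gamma$ be constant. Sundman's inequality says that $\Gamma\geq|J|^2$, and equality forces a homographic motion. Our task is thus to prove that two constants are equal.

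Both constants are values of polynomials, so they can be evaluated at any point of the Zariski closure $Z$ of the orbit. Since the energy is not algebraic, $Z$ may be much larger than the orbit and may meet many energy levels. For example, the radial motion of two bodies with $J\neq0$ satisfies, in suitable units,
\[
    \tfrac12\dot r^2+\frac{|J|^2}{2r^2}+\log r=H.
\]
A non-circular orbit traces an oval that lies on no algebraic curve in the $(r,\dot r)$-plane. Its Zariski closure therefore contains the circular orbit with the same angular momentum.

For $N$ bodies we find a relative equilibrium in $Z$ by minimizing $H-2\mu$. This function is conserved on $Z$, and its differential is rational, so its critical points form a semialgebraic set. On an algebraic arc of critical points, a combination of logarithms with coefficients $c_{ij}$ equals an algebraic function. When the $c_{ij}$ are rationally independent, a comparison of residues shows that each logarithm is constant. Hence the minimizing motion is rigid, and on it $\Gamma=|J|^2$.

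Two of these ingredients have close precedents. Mitra and Cao \cite{MC26} also work with the Zariski closure of an orbit, which they analyze according to its dimension. The comparison of residues is classical in the theory of functional transcendence, see \cite{Ax71}, and Xue \cite{Xue26} uses logarithmic residues to prove generic finiteness of relative equilibria of point vortices. The new step is the minimization over the real closure, combined with Sundman's inequality.

\subsection{Outline}

Section~\ref{s:results} contains the assumptions and the theorems, and Section~\ref{s:examples} gives examples. The results for independent couplings are proved in Section~\ref{s:independent}. Section~\ref{s:resonant} treats prescribed masses and the exceptional set.

\section{Assumptions and main results}\label{s:results}

\subsection{Assumptions}

Condition~\ref{a:positive} is in force throughout. Conditions~\ref{a:independent} and~\ref{a:partial} are two alternative arithmetic hypotheses.

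\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
    \item\label{a:positive} All masses $m_i$ and all couplings $c_{ij}$ are positive.

    \item\label{a:independent} The numbers $c_{ij}$, $i<j$, are linearly independent over $\Q$.

    \item\label{a:partial} We have $d=2$ and $c_{ij}=m_im_j$. There is a partition $\{1,\ldots,N\}=A\sqcup B$ with $|B|\leq N/3$ such that the masses $m_i$, $i\in A$, are algebraically independent over the field $\Q(m_j:j\in B)$.
\end{enumerate}

A solution is \emph{rigid} if all its mutual distances are constant. It is \emph{homographic} if $x_i(t)=\rho(t)R(t)x_i(t_0)$ for all $i$, with $\rho(t)>0$ and $R(t)\in SO(3)$. It is a \emph{relative equilibrium} if the bodies lie in a fixed plane through the origin and rotate in it about the origin with a common constant angular velocity.

We use the following facts from real algebraic geometry. A Nash function is a semialgebraic $C^\infty$ function. On an interval, it is real analytic and algebraic over the field of rational functions \cite[Proposition~8.1.8]{BCR98}. Every semialgebraic set is a finite disjoint union of Nash submanifolds, each of which is Nash diffeomorphic to an open cube or is a point \cite[Proposition~2.9.10]{BCR98}. We call these submanifolds \emph{cells}. Finally, by the Tarski--Seidenberg theorem, a coordinate projection of a semialgebraic set defined over $\Q$ is again semialgebraic and defined over $\Q$ \cite[Section~1.4]{BCR98}.

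\subsection{Results for independent couplings}

The first theorem is Saari's conjecture. It also covers constant potential energy, which by \eqref{eq:LJ} implies at first only that $I$ is a polynomial of degree at most two in time.

\begin{thm}[Constant moment of inertia]\label{thm:saari}
    Assume Conditions~\ref{a:positive} and~\ref{a:independent}. For a solution of \eqref{eq:system} in the plane or in space, the following are equivalent:
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item the moment of inertia $I$ is constant;
        \item the potential energy $U$ is constant;
        \item the solution is a relative equilibrium.
    \end{enumerate}
\end{thm}

The second theorem is the homographic conjecture.

\begin{thm}[Constant configurational measure]\label{thm:homographic}
    Assume Conditions~\ref{a:positive} and~\ref{a:independent}. A solution of \eqref{eq:system} in the plane or in space has constant $\mu$ if and only if it is homographic.
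\end{thm}

\subsection{Results for resonant masses}

We now take $c_{ij}=m_im_j$ and allow rational relations among these products. The next theorem extends the preceding results to an open set of masses of full measure.

\begin{thm}[The exceptional set]\label{thm:generic}
    Let $c_{ij}=m_im_j$. For every $N\geq2$ there are a non-zero polynomial $P_N\in\Q[m_1,\ldots,m_N]$ and an integer $k_N$ such that the following hold for all positive masses with $P_N(m)\neq0$.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item The conclusions of Theorems~\ref{thm:saari} and~\ref{thm:homographic} are valid in the plane and in space.
        \item If the first $k_N$ time derivatives of $I$, or of $U$, vanish at one instant, then the solution is a relative equilibrium. If those of $\mu$ vanish at one instant, then it is homographic.
    \end{enumerate}
\end{thm}

In the plane, a third of the masses need not satisfy any condition other than positivity.

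\begin{thm}[Prescribed masses in the plane]\label{thm:partial}
    Under Conditions~\ref{a:positive} and~\ref{a:partial}, the conclusions of Theorems~\ref{thm:saari} and~\ref{thm:homographic} hold for all planar solutions.

    Moreover, let $c_{ij}=m_im_j$ and give any $n\leq N/3$ of the masses arbitrary positive values. Then these conclusions hold in the plane for all positive values of the other masses outside a proper algebraic subset of $\R^{N-n}$.
\end{thm}

\begin{rem}
    We do not decide the conjectures for every mass vector. In particular, the gravitational problem with $N$ equal masses is not covered. The method does not apply to the potential $r^{-1}$, whose energy is algebraic. The restriction $d\leq3$ is used in Lemma~\ref{lem:rigid}: in higher dimensions a rigid motion can have several frequencies \cite{AC98}.
\end{rem}

\section{Examples}\label{s:examples}

\subsection{Explicit masses}

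Let $p_1,\ldots,p_N$ be distinct primes and put $m_i=\sqrt{p_i}$. Square roots of distinct square-free positive integers are linearly independent over $\Q$. Hence Condition~\ref{a:independent} holds for $c_{ij}=m_im_j$, and Theorems~\ref{thm:saari} and~\ref{thm:homographic} apply.

\subsection{Nearly equal and partly equal masses}

Fix an integer $q>2^{N+1}$, and put $\tau=2^{1/q}$ and $m_i=\tau^{2^i}$. The exponents $2^i+2^j$, $i<j$, are distinct and smaller than $q$, while $\tau$ has degree $q$ over $\Q$. Thus the products $m_im_j$ satisfy Condition~\ref{a:independent}. As $q\to\infty$, all these masses tend to one.

In the plane, Theorem~\ref{thm:partial} allows $\lfloor N/3\rfloor$ of the masses to be exactly equal. If the couplings are chosen independently of the masses, for instance $c_{ij}=\sqrt{p_ip_j}$, then Theorems~\ref{thm:saari} and~\ref{thm:homographic} hold for all positive masses.

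\subsection{A negative mass}

The following logarithmic version of Roberts' example \cite{Rob06} shows that some hypothesis is needed. Place unit masses at $(\pm a,0)$ and $(0,\pm b)$, and the mass $-1/2$ at the origin. With $c_{ij}=m_im_j$, system \eqref{eq:system} reduces to
\[
    \ddot a=-\frac{2a}{a^2+b^2},\qquad \ddot b=-\frac{2b}{a^2+b^2}.
\]
The solution $a=\cos(\sqrt2\,t)$, $b=\sin(\sqrt2\,t)$, $0<t<\pi/(2\sqrt2)$, has $I=2$ and is not rigid.

\section{Independent couplings}\label{s:independent}

Here we prove Theorems~\ref{thm:saari} and~\ref{thm:homographic}. The arithmetic of the couplings enters only through the following property.

\begin{enumerate}[label=(R),ref=(R)]
    \item\label{p:R} Let $y:(0,1)\to E_d$ be a Nash arc of collision-free configurations. If $U\circ y$ is a Nash function, then all mutual distances are constant along $y$.
\end{enumerate}
We shall deduce from it two statements about solutions in $\cP_d$, which in turn imply the theorems.
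\begin{enumerate}[label=(S\arabic*),ref=(S\arabic*)]
    \item\label{p:S1} Every solution with constant $\Gamma$ satisfies $\Gamma=|J|^2$.
    \item\label{p:S2} Every solution with constant $\|v\|$ satisfies $\|v\|^2=\Lambda$.
\end{enumerate}

\subsection{Mechanical preliminaries}

The first two lemmas are classical \cite{AC98,Win41}. We include their proofs in the form needed here.

\begin{lemma}[Sundman's inequality]\label{lem:sundman}
    We have $\Gamma\geq|J|^2$ on $\cP_d$. A solution along which equality holds is homographic. If, in addition, $I$ is constant, then it is a relative equilibrium.
\end{lemma}

\begin{proof}
    Put $\lambda=\langle x,v\rangle/I$ and $u=v-\lambda x$. Then
    \[
        \Gamma=I\|u\|^2,\qquad J=\sum_i m_i\,x_i\times u_i.
    \]
    If $J=0$, the inequality is clear. Equality then means $\dot x=\lambda(t)x$, so the motion is homothetic. In this case $I$ cannot be constant, since that would give $v=0$, contrary to \eqref{eq:LJ}.

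    If $J\neq0$, put $n=J/|J|$ and write $n\times x=(n\times x_i)_i$. Then
    \[
        |J|=\langle n\times x,u\rangle\leq\|n\times x\|\,\|u\|\leq\sqrt I\,\|u\|.
    \]
    Equality forces $n\cdot x_i=0$ for all $i$ and $u=\omega\,n\times x$ with $\omega=|J|/I$. Hence
    \[
        \dot x_i=\lambda(t)x_i+\omega(t)\,n\times x_i,\qquad i=1,\ldots,N.
    \]
    Since $n$ is constant, the motion is a dilation combined with a rotation of the plane $n^\perp$. If $I$ is constant, then $\lambda=0$ and $\omega$ is constant.
\end{proof}

\begin{lemma}[Rigid motions]\label{lem:rigid}
    Every rigid solution satisfies $\|v\|^2=\Lambda$ and $\Gamma=|J|^2$.
\end{lemma}

\begin{proof}
    Along a rigid solution, \eqref{eq:system} reads $\ddot x=-\mathcal Lx$, where the constant operator
    \[
        (\mathcal Lf)_i=\frac1{m_i}\sum_{j\neq i}\frac{c_{ij}}{r_{ij}^2}(f_i-f_j)
    \]
    acts on each coordinate. It is self-adjoint and positive definite on $\{f\in\R^N:\sum_i m_if_i=0\}$ for the inner product $\sum_i m_if_ig_i$. Let $f^1,\ldots,f^{N-1}$ be an orthonormal eigenbasis, with eigenvalues $\omega_k^2$, $\omega_k>0$. Put $y_k=\sum_i m_if^k_ix_i$, so that $x_i=\sum_kf_i^ky_k$. Then
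    \[
        y_k=a_ke^{\ii\omega_kt}+\bar a_ke^{-\ii\omega_kt},\qquad a_k\in\C^3.
    \]
    The products
    \[
        y_k\cdot y_l=-\frac12\sum_{i,j}m_im_jf_i^kf_j^l\,r_{ij}^2
    \]
    are constant. With the dot product extended bilinearly to $\C^3$, they also equal
    \[
        2\operatorname{Re}\bigl(a_k\cdot a_l\,e^{\ii(\omega_k+\omega_l)t}\bigr)
        +2\operatorname{Re}\bigl(a_k\cdot\bar a_l\,e^{\ii(\omega_k-\omega_l)t}\bigr).
    \]
    Since $\omega_k+\omega_l>|\omega_k-\omega_l|$, we get $a_k\cdot a_l=0$ for all $k,l$, and $a_k\cdot\bar a_l=0$ whenever $\omega_k\neq\omega_l$.

    A totally isotropic subspace of $\C^3$ has dimension at most one. Hence all $a_k$ are multiples of one vector $a=e'-\ii e''$, where $e',e''\in\R^3$ are orthonormal. As $a\cdot\bar a\neq0$, all non-zero $a_k$ have the same frequency $\omega$. For $n=e'\times e''$ we have $n\cdot a=0$ and $n\times a=\ii a$. It follows that $n\cdot x_i=0$ and $v_i=\omega\,n\times x_i$. Therefore $\Gamma=\omega^2I^2=|J|^2$. Moreover $I$ is constant, so $\|v\|^2=\Lambda$ by \eqref{eq:LJ}.
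\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
    The function $\mu$ is bounded above. For every $C>1$, the set
    \[
        \bigl\{(x,v)\in\cP_d:\ \|v\|\leq C,\quad C^{-1}\leq I\leq C,\quad \mu\geq-C\bigr\}
    \]
    is compact.
\end{lemma}

\begin{proof}
    Lagrange's formula
    \begin{equation}\label{eq:lagrange}
        I=\frac1M\sum_{i<j}m_im_jr_{ij}^2,\qquad M:=\sum_i m_i,
    \end{equation}
    shows that each ratio $r_{ij}/\sqrt I$ is bounded above. Since $c_{ij}>0$, so is each summand of $\mu$. A lower bound for $\mu$ thus gives a lower bound for each summand. The set in question is therefore bounded, closed in $\cP_d$, and bounded away from collisions.
\end{proof}

\subsection{The closure of an orbit}

Given a solution $\gamma=(x,v)$, let $\mathfrak a$ be the ideal of real polynomials on $E_d\times E_d$ that vanish along $\gamma$. Define
\[
    Z(\gamma):=\{p\in\cP_d:f(p)=0\text{ for all }f\in\mathfrak a\}.
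\]
This set is semialgebraic and closed in $\cP_d$. A polynomial that is constant along $\gamma$ has the same constant value on all of $Z(\gamma)$. We call a subset of $\cP_d$ \emph{invariant} if it contains the maximal solution through each of its points.

Put $\Delta=\prod_{i<j}r_{ij}^2$, and let $D$ be the vector field of \eqref{eq:system} multiplied by $\Delta$. It has polynomial coefficients, and $Df=\Delta\dot f$ along every solution.

\begin{lemma}[Invariance]\label{lem:invariance}
    The set $Z(\gamma)$ is invariant. If $\|v\|$ is constant along $\gamma$, then every maximal solution in $Z(\gamma)$ is defined on all of $\R$ and has constant $U$.
\end{lemma}

\begin{proof}
    If $f$ vanishes along $\gamma$, then so does $Df$. Thus $D\mathfrak a\subseteq\mathfrak a$. Choose generators $f_1,\ldots,f_k$ of $\mathfrak a$, and write $Df_\alpha=\sum_\beta g_{\alpha\beta}f_\beta$ with polynomials $g_{\alpha\beta}$. Along any solution,
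    \[
        \dot f_\alpha=\Delta^{-1}\sum_\beta g_{\alpha\beta}f_\beta.
    \]
    This is a homogeneous linear system with continuous coefficients. If all $f_\alpha$ vanish at one time, they vanish at all times. This proves invariance.

    Suppose that $\|v\|^2$ is constant along $\gamma$, and hence on $Z(\gamma)$. Along a solution in $Z(\gamma)$, conservation of energy makes $U$ constant. On bounded time intervals all $r_{ij}$ are bounded above, because the velocities are bounded. Since $U$ is constant and $c_{ij}>0$, they are also bounded away from zero. The solution therefore stays in a compact subset of $\cP_d$ on bounded time intervals, and so it is global.
\end{proof}

\subsection{An extremal argument}

The next proposition is the main step of the proof.

\begin{proposition}[Minimizers are rigid]\label{prop:extremal}
    Assume Property~\ref{p:R}. Let $Z\subseteq\cP_d$ be an invariant semialgebraic set, and let
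    \[
        G(x,v)=g(x,v)-U\bigl(x/I^{\theta}\bigr),
    \]
    where $g$ is a polynomial and $\theta\in\{0,1\}$. Suppose that $G$ is constant along every solution in $Z$ and attains its minimum over $Z$ at a point $p$. Then the solution through $p$ is rigid.
\end{proposition}

\begin{proof}
    Decompose $Z$ into finitely many cells $Z_\alpha$. The cells need not be invariant. Set
    \[
        S_\alpha:=\{q\in Z_\alpha:dG(q)\text{ vanishes on }T_qZ_\alpha\},\qquad S:=\bigcup_\alpha S_\alpha.
    \]
    A minimizer of $G$ on $Z$ also minimizes $G$ on its own cell, which is a manifold without boundary. Hence $S$ contains all minimizers.

    The differential
    \[
        dG=dg-\frac12\sum_{i<j}c_{ij}\frac{d(r_{ij}^2)}{r_{ij}^2}+\theta\Lambda\frac{dI}{I}
    \]
    has rational coefficients with no poles on $\cP_d$. In a Nash parametrization of $Z_\alpha$, the partial derivatives of $G$ are therefore Nash functions. Thus $S_\alpha$ is semialgebraic, although $G$ itself is not.

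    Decompose each $S_\alpha$ into finitely many cells, and let $T$ be one of them. Any two points of $T$ lie on a Nash arc $\tau\mapsto(x(\tau),v(\tau))$ in $T$, namely the image of an open segment of the parametrizing cube. This arc is tangent to $Z_\alpha$ and contained in $S_\alpha$, so $G$ has a constant value $G_0$ on it. The arc $y=x/I^\theta$ is a Nash arc of collision-free configurations, and
    \[
        U(y(\tau))=g(x(\tau),v(\tau))-G_0
    \]
    is a Nash function. By Property~\ref{p:R}, the vector
    \[
        \sigma:=\bigl(r_{ij}/I^\theta\bigr)_{i<j}
    \]
    is constant on the arc. It is therefore constant on $T$. Consequently, $\sigma$ takes only finitely many values on $S$.

    The solution through $p$ stays in $Z$, and $G$ is constant along it. It consists of minimizers, so it lies in $S$. By continuity, $\sigma$ is constant along it. If $\theta=0$, this is the assertion. If $\theta=1$, formula \eqref{eq:lagrange} gives
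    \[
        I^{-1}=\frac1M\sum_{i<j}m_im_j\sigma_{ij}^2.
    \]
    Hence $I$ is constant, and so are the distances $r_{ij}=I\sigma_{ij}$.
\end{proof}

\begin{proposition}[Identification of the constants]\label{prop:constants}
    Property~\ref{p:R} implies \ref{p:S1} and \ref{p:S2}.
\end{proposition}

\begin{proof}
    We begin with \ref{p:S1}. Let $\gamma$ be a solution with $\Gamma=\Gamma_0$ and $J=J_0$. If $\Gamma_0=0$, then $J_0=0$ by Lemma~\ref{lem:sundman}. Assume that $\Gamma_0>0$, and put $Z=Z(\gamma)$. Since $\Gamma$ and $J$ are polynomial,
    \begin{equation}\label{eq:on-Z}
        \Gamma=\Gamma_0,\qquad J=J_0\qquad\text{on }Z.
    \end{equation}
    By Lemma~\ref{lem:invariance} and \eqref{eq:Gamma-dot}, the function $\mu$ is constant along each solution in $Z$, with a value that may depend on the solution. The same is then true of
    \[
        G:=H-2\mu=\tfrac12\|v\|^2-U+\Lambda\log I=\tfrac12\|v\|^2-U(x/I).
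    \]
    On $Z$ we have $\|v\|^2\geq\Gamma_0/I$, and therefore
    \[
        G=\tfrac12\|v\|^2+\frac\Lambda2\log I-\mu
        \ \geq\ \tfrac14\|v\|^2+\Bigl(\frac{\Gamma_0}{4I}+\frac\Lambda2\log I\Bigr)+(-\mu).
    \]
    Each of the three terms on the right is bounded below, and the middle one tends to $+\infty$ as $I\to0$ or $I\to\infty$. On a sublevel set of $G$ in $Z$, all three are thus bounded above. By Lemma~\ref{lem:compact}, these sublevel sets are compact, so $G$ attains its minimum on $Z$.

    Proposition~\ref{prop:extremal}, with $\theta=1$, provides a rigid solution in $Z$. On it $\Gamma=|J|^2$, by Lemma~\ref{lem:rigid}. Now \eqref{eq:on-Z} gives $\Gamma_0=|J_0|^2$.

    For \ref{p:S2}, let $\gamma$ be a solution with $\|v\|^2=\Lambda+\kappa$ for a constant $\kappa$. This equality holds on $Z=Z(\gamma)$. By Lemma~\ref{lem:invariance} and \eqref{eq:LJ}, every solution in $Z$ is global, has constant $U$, and satisfies
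    \[
        \frac d{dt}\langle x,v\rangle=\kappa,\qquad \ddot I=2\kappa.
    \]
    Since $I>0$ at all times, $\kappa\geq0$.

    Suppose that $\kappa>0$. The polynomial $\kappa I-\langle x,v\rangle^2$ has derivative zero along $\gamma$, so it has a constant value $b$ on $Z$. Every maximal solution in $Z$ meets the closed subset
    \[
        Z_0:=Z\cap\{\langle x,v\rangle=0\},
    \]
    on which $I=b/\kappa$. Thus $U$ takes the same values on $Z_0$ as on $Z$. On $Z_0$, both $I$ and $\|v\|$ are fixed, and $U$ differs from $\mu$ by a constant. By Lemma~\ref{lem:compact}, $U$ attains its maximum on $Z_0$, and hence on $Z$.

    Apply Proposition~\ref{prop:extremal} with $g=0$ and $\theta=0$. It gives a rigid solution in $Z$, on which $\|v\|^2=\Lambda$ by Lemma~\ref{lem:rigid}. This contradicts $\kappa>0$.
\end{proof}

\begin{lemma}[Reduction of the conjectures]\label{lem:reduction}
    If \ref{p:S1} and \ref{p:S2} hold, then the conclusions of Theorems~\ref{thm:saari} and~\ref{thm:homographic} hold for all solutions in $\cP_d$.
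\end{lemma}

\begin{proof}
    If $\mu$ is constant, then $\Gamma$ is constant by \eqref{eq:Gamma-dot}. By \ref{p:S1} and Lemma~\ref{lem:sundman}, the solution is homographic. The converse holds because $\mu$ is invariant under similarities.

    In Theorem~\ref{thm:saari}, (iii) clearly implies (i). If $I$ is constant, then $\|v\|^2=\Lambda$ by \eqref{eq:LJ}, and conservation of energy gives (ii). Finally, suppose that $U$ is constant. Then $\|v\|$ is constant, and $\|v\|^2=\Lambda$ by \ref{p:S2}. By Lemma~\ref{lem:invariance}, the solution extends to all of $\R$ with the same value of $\|v\|$. By \eqref{eq:LJ}, $I$ is a positive affine function on $\R$, hence constant. Then $\mu$ and $\Gamma$ are constant, and \ref{p:S1} together with Lemma~\ref{lem:sundman} gives (iii).
\end{proof}

\subsection{Residues and the theorems for independent couplings}

It remains to verify Property~\ref{p:R}. Let $y(\tau)$ be a Nash arc of collision-free configurations such that $h=U\circ y$ is Nash. The complex-valued real-analytic functions on $(0,1)$ form an integral domain. In its fraction field, let $F$ be the subfield generated by $\C(\tau)$, the coordinates of $y$, and $h$. This is a finite extension of $\C(\tau)$, so it is the field of meromorphic functions on a compact connected Riemann surface $\mathcal C$. The squared distances
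\[
    s_{ij}:=(y_i-y_j)\cdot(y_i-y_j)
\]
are non-zero elements of $F$.

\begin{lemma}[Residue relation]\label{lem:residue}
    At every point $p\in\mathcal C$,
    \begin{equation}\label{eq:residue}
        \sum_{i<j}c_{ij}\ord_p(s_{ij})=0.
    \end{equation}
\end{lemma}

\begin{proof}
    Differentiating $\sum_{i<j}c_{ij}\log s_{ij}=2h$ with respect to $\tau$ gives an identity in $F$. Indeed, the derivation $d/d\tau$ of $\C(\tau)$ extends uniquely to $F$, and the extension agrees with differentiation on the arc. Multiplying by $d\tau$, we obtain the identity of meromorphic differentials
    \[
        \sum_{i<j}c_{ij}\frac{ds_{ij}}{s_{ij}}=2\,dh
    \]
    on $\mathcal C$. The residue of $ds_{ij}/s_{ij}$ at $p$ is $\ord_p(s_{ij})$, and that of $dh$ is zero.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:saari} and~\ref{thm:homographic}]
    The orders in \eqref{eq:residue} are integers. Under Condition~\ref{a:independent}, they all vanish, at every $p\in\mathcal C$. Each $s_{ij}$ is then holomorphic on $\mathcal C$, hence constant. This proves Property~\ref{p:R}. Proposition~\ref{prop:constants} and Lemma~\ref{lem:reduction} complete the proof.
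\end{proof}

\section{Resonant masses}\label{s:resonant}

Throughout this section $c_{ij}=m_im_j$. We first verify Property~\ref{p:R} under Condition~\ref{a:partial}. We then show that the masses for which \ref{p:S1} or \ref{p:S2} fails form a semialgebraic set.

\subsection{Rigidity with prescribed masses}

\begin{lemma}[Planar rigidity]\label{lem:partial}
    Conditions~\ref{a:positive} and~\ref{a:partial} imply Property~\ref{p:R}.
\end{lemma}

\begin{proof}
    We keep the notation of Lemma~\ref{lem:residue}. The left-hand side of \eqref{eq:residue} is a polynomial in the masses $m_i$, $i\in A$, with coefficients in $\Q(m_j:j\in B)$. By Condition~\ref{a:partial}, all its coefficients vanish. The quadratic coefficients give $\ord_p(s_{ij})=0$ for distinct $i,j\in A$ and every $p$, so these $s_{ij}$ are constant. The linear coefficients give
    \begin{equation}\label{eq:linear}
        \sum_{j\in B}m_j\ord_p(s_{ij})=0,\qquad i\in A,\quad p\in\mathcal C.
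    \end{equation}

    Write $y_j=(y_j^1,y_j^2)$, and put $z_j=y_j^1+\ii y_j^2$ and $w_j=y_j^1-\ii y_j^2$. Since $|A|\geq2N/3>1$, we can fix distinct $a,b\in A$. Define
    \[
        \zeta_j:=\frac{z_j-z_a}{z_b-z_a},\qquad \eta_j:=\frac{w_j-w_a}{w_b-w_a}.
    \]
    These functions belong to $F$, and
    \begin{equation}\label{eq:factor}
        s_{ij}=s_{ab}\,(\zeta_i-\zeta_j)(\eta_i-\eta_j),
    \end{equation}
    where $s_{ab}$ is a non-zero constant. For $i\in A$, the products $\zeta_i\eta_i$ and $(\zeta_i-1)(\eta_i-1)$ are constant. Thus $\zeta_i$ and $\eta_i$ have constant sum and product, so they are constant. By \eqref{eq:factor}, the numbers $\zeta_i$, $i\in A$, are pairwise distinct, and so are the numbers $\eta_i$, $i\in A$.

    Suppose that $\zeta_{j_0}$ or $\eta_{j_0}$ has a pole at some $p\in\mathcal C$, for some $j_0\in B$. For $j\in B$, put
    \[
        \nu_j:=\min\{0,\ord_p\zeta_j\}+\min\{0,\ord_p\eta_j\}\leq0,
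    \]
    so that $\nu_{j_0}<0$. By \eqref{eq:factor}, for $i\in A$ we have $\ord_p(s_{ij})=\nu_j$ unless $\zeta_j(p)=\zeta_i$ or $\eta_j(p)=\eta_i$. For each $j\in B$ this excludes at most two indices $i$, and for $j=j_0$ it excludes at most one. In total, at most $2|B|-1$ indices are excluded. Since $|A|\geq2|B|$, some $i\in A$ remains. For this index,
    \[
        \sum_{j\in B}m_j\ord_p(s_{ij})=\sum_{j\in B}m_j\nu_j<0,
    \]
    which contradicts \eqref{eq:linear}.

    Hence no $\zeta_j$ or $\eta_j$ has a pole. They are all constant, and by \eqref{eq:factor} so are all the $s_{ij}$.
\end{proof}

\subsection{The exceptional set}

Let $\mathcal E_d\subseteq(0,\infty)^N$ be the set of mass vectors for which \ref{p:S1} or \ref{p:S2} fails in $\cP_d$.

\begin{lemma}[Finitely many derivatives suffice]\label{lem:finite}
    There is an integer $k_N$, independent of the masses, with the following property. If the first $k_N$ time derivatives of one of the functions $I$, $\|v\|^2$, $\Gamma$ vanish at one instant of a solution, then that function is constant along the solution. Moreover, $\mathcal E_d$ is semialgebraic and defined over $\Q$.
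\end{lemma}

\begin{proof}
    Treat the masses as variables and take $x,v\in(\R^3)^N$. Then $D$ is a derivation of the ring $\Q[m,x,v]$ with $Dm_i=0$, and this ring contains $I$, $\|v\|^2$ and $\Gamma$. Let $f$ be one of these three polynomials. The increasing chain of ideals $(Df,\ldots,D^kf)$ stabilizes. We can therefore choose one integer $k=k_N$ such that, in all three cases,
    \[
        D^{k+1}f\in(Df,\ldots,D^kf).
    \]
    As in Lemma~\ref{lem:invariance}, the vector $(Df,\ldots,D^kf)$ then satisfies a homogeneous linear differential system along any solution. Hence $f$ is constant if and only if this vector vanishes at one instant. Since $D=\Delta\,d/dt$ along solutions, the vector vanishes whenever the first $k$ time derivatives of $f$ do. This proves the first assertion.

    It follows that a positive vector $m$ belongs to $\mathcal E_d$ if and only if there is a point $(x,v)\in\cP_d$ at which either
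    \[
        D\Gamma=\cdots=D^k\Gamma=0\quad\text{and}\quad\Gamma\neq|J|^2,
    \]
    or
    \[
        D(\|v\|^2)=\cdots=D^k(\|v\|^2)=0\quad\text{and}\quad\|v\|^2\neq\Lambda.
    \]
    These conditions, including membership in $\cP_d$, are polynomial equations and inequalities in $(m,x,v)$ with rational coefficients. The Tarski--Seidenberg theorem gives the second assertion.
\end{proof}

A semialgebraic set with empty interior lies in the zero set of the product of the non-zero polynomials that define it. Indeed, near a point where none of them vanishes their signs are constant, so such a point of the set would be an interior point. We use this observation in both remaining proofs.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
    The vectors with algebraically independent coordinates are dense in $(0,\infty)^N$, and they satisfy Condition~\ref{a:independent}. As shown in Section~\ref{s:independent}, they satisfy Property~\ref{p:R}, so by Proposition~\ref{prop:constants} none of them belongs to $\mathcal E_3$. Thus $\mathcal E_3$ has empty interior. By Lemma~\ref{lem:finite}, it lies in the zero set of a non-zero polynomial $P_N\in\Q[m]$. Since planar solutions are also spatial solutions, Lemma~\ref{lem:reduction} gives (a).

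    If the first $k_N$ derivatives of $U$ vanish at one instant, then so do those of $\|v\|^2$, by conservation of energy. If the first $k_N$ derivatives of $\mu$ vanish, then so do those of $\Gamma$, by \eqref{eq:Gamma-dot}. In each case of (b), Lemma~\ref{lem:finite} therefore shows that the function in question is constant, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
    The first assertion follows from Lemma~\ref{lem:partial}, Proposition~\ref{prop:constants} and Lemma~\ref{lem:reduction}.

    For the second, fix $n\leq N/3$ positive masses. The corresponding slice of $\mathcal E_2$ is a semialgebraic subset of $\R^{N-n}$. By Lemma~\ref{lem:partial} and Proposition~\ref{prop:constants}, it contains no vector whose coordinates are algebraically independent over the field generated by the fixed masses. That field is countable, so such vectors are dense. The slice therefore has empty interior and lies in a proper algebraic subset. Outside this subset, Lemma~\ref{lem:reduction} applies.
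\end{proof}

\begin{thebibliography}{99}

\bibitem{AC98}
A.~Albouy and A.~Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. \textbf{131} (1998), 151--184.

\bibitem{Ax71}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BCR98}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{DFPS08}
F.~Diacu, T.~Fujiwara, E.~P\'erez-Chavela and M.~Santoprete, \emph{Saari's homographic conjecture of the three-body problem}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6447--6473.

\bibitem{DPS05}
F.~Diacu, E.~P\'erez-Chavela and M.~Santoprete, \emph{Saari's conjecture for the collinear $n$-body problem}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4215--4223.

\bibitem{FFOT15}
T.~Fujiwara, H.~Fukuda, H.~Ozaki and T.~Taniguchi, \emph{Saari's homographic conjecture for general masses in planar three-body problem under Newton potential and a strong force potential}, arXiv:1503.00407.

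\bibitem{McC04}
C.~McCord, \emph{Saari's conjecture for the planar three-body problem with equal masses}, Celestial Mech. Dynam. Astronom. \textbf{89} (2004), 99--118.

\bibitem{MC26}
A.~Mitra and P.~M.~Cao, \emph{Saari's conjecture for four equal masses in the plane}, arXiv:2612.01111.

\bibitem{Moe05}
R.~Moeckel, \emph{A computer-assisted proof of Saari's conjecture for the planar three-body problem}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3105--3117.

\bibitem{Moe08}
R.~Moeckel, \emph{A proof of Saari's conjecture for the three-body problem in $\R^d$}, Discrete Contin. Dyn. Syst. Ser. S \textbf{1} (2008), 631--646.

\bibitem{Rob06}
G.~E.~Roberts, \emph{Some counterexamples to a generalized Saari's conjecture}, Trans. Amer. Math. Soc. \textbf{358} (2006), 251--265.

\bibitem{Saa70}
D.~G.~Saari, \emph{On bounded solutions of the $n$-body problem}, in: Periodic Orbits, Stability and Resonances, Reidel, Dordrecht, 1970, 76--81.

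\bibitem{SS07}
T.~Schmah and C.~Stoica, \emph{Saari's conjecture is true for generic vector fields}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4429--4448.

\bibitem{Tib22a}
P.~Tibboel, \emph{A proof of Saari's conjecture}, arXiv:2212.09718.

\bibitem{Tib22b}
P.~Tibboel, \emph{A proof of Saari's homographic conjecture}, arXiv:2212.10148.

\bibitem{Win41}
A.~Wintner, \emph{The Analytical Foundations of Celestial Mechanics}, Princeton University Press, Princeton, 1941.

\bibitem{Xue26}
J.~Xue, \emph{Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem}, arXiv:2611.19478.

\bibitem{Zho26}
Q.~Zhou, \emph{Equilibrium finiteness and Saari's conjecture for the planar circular restricted $N$-body problem}, arXiv:2611.33570.

\end{thebibliography}

\end{document}
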